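\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2truein]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\title{Optimal Bayes Sequential Prediction\\ with Unknown Feature Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online logistic regression is well understood when the parameter is bounded or when the features are known in advance. When the parameter is unrestricted, the labels are adversarial, and the features arrive one at a time from an unknown distribution, it has been open whether the regret after $T$ rounds can be $O(\log T)$ with a constant that depends only on the dimension $d$. We show that it can, and that the minimax regret is of order $d\log(eT/d)$ for all $T\geq d$. The upper bound holds for every model of pseudo-dimension $d$ and has an exponential tail. It follows from an oracle inequality for a Bayes forecaster, which also gives the minimax regret of sparse logistic regression and logarithmic regret for neural networks with unbounded weights. The prior follows an idea of Gao, van der Vaart and Zhou. A Laplace distribution is placed on fitted values instead of parameters and is paired with a prior on discrete structures. Its heavy tail, together with a correction in the prediction step, removes all dependence on the size of the signal.
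\smallskip

\textbf{Keywords.} Oracle inequality, Logarithmic loss, Online logistic regression, Laplace prior, Pseudo-dimension, Minimax regret
\end{abstract}

\section{Introduction}

Bayes mixtures are a basic tool of sequential prediction under the logarithmic loss. Classical works such as \cite{KT81,shtarkov87,rissanen96} show that a regular $d$-dimensional model can be matched on every sequence of length $T$ with a regret of order $d\log T$. For logistic regression, Bayes mixtures have regret $O(d\log(BT))$ when the product of the norms of the parameter and the features is at most $B$ \cite{KN04,foster18}; see \cite{DCZ26} for a recent efficient implementation. The bound $B$ cannot be dropped when the features are chosen by an adversary \cite{foster18}, because the unrestricted model contains threshold functions as limits.

The picture is less complete for unrestricted models with random features. If the set of features is given in advance, then the regret of logistic regression is $O(d\log T)$ without any assumption on norms \cite{QRZ24}. In most sequential problems, however, a feature is seen only when its label has to be predicted. A standard formulation takes the features to be i.i.d.\ from an unknown distribution and leaves the labels arbitrary \cite{LM12}. The logarithmic loss with such features was studied for well specified labels in \cite{BK21,BFR23}, and for adversarial labels by Wu, Heidari, Grama and Szpankowski \cite{WHGS23}, who introduced stochastic sequential covers. For general classes of VC type, the best bounds in these works are of order $d\log^2T$. Recently, Wu and Szpankowski \cite{WS26} obtained tight sequential covers for VC classes. For logistic regression they give a result in the plane, and they leave open whether the unrestricted model admits a logarithmic regret bound that depends only on the dimension.

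We answer this question in the affirmative, with the optimal dependence on the dimension. For any class of conditional probabilities with pseudo-dimension at most $d$, we construct a forecaster whose regret on the worst label sequence is at most
$$91\log\binom{T+d}{d}+13\log\frac1\delta$$
with probability at least $1-\delta$ over the features. The probabilities in the class may be arbitrarily close to $0$ and $1$, and the labels may depend on future features. For logistic regression the bound is optimal up to a universal constant, even among forecasters that see all the features in advance. The result is a special case of an oracle inequality over a countable family of models. We also show that it cannot come from a sequential cover at a uniform scale, since that method loses a factor $\log T$ already for $d=2$.

The construction builds on the prior of Gao, van der Vaart and Zhou \cite{GVZ20} for structured linear models. They first select a discrete structure and then put a Laplace distribution on the vector of fitted values. Working with fitted values removes all conditions on the design, and the exponential tail accommodates signals of any size, as in \cite{CV12}. A correction factor cancels the normalizing constant of the Laplace distribution. Their prior needs the whole design, which a sequential forecaster does not have. We therefore build it one observation at a time. Each feature receives a level drawn from a Laplace distribution, and a prior on discrete structures decides on which side of this level the fitted value lies. The main difficulty is that large levels are seldom drawn, while an adversary may produce the unlikely label as often as it wishes. We resolve it by a prediction rule that uses the Laplace kernel with its normalizing constant removed, and by a change of measure whose cost is absorbed by the heavy tail.

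Section \ref{sec:model} states the prediction problem, and Section \ref{sec:prior} defines the prior and the forecaster. The oracle inequality is given in Section \ref{sec:main} and is applied to five examples in Section \ref{sec:app}. Section \ref{sec:more} treats multiclass logistic regression and the limits of sequential covers. The main theorem is proved in Section \ref{sec:proof}, and the remaining proofs are in the appendices.

The following notation is used throughout. For an integer $n$, $[n]=\{1,\dots,n\}$, and $|S|$ is the cardinality of a set $S$. For a sequence $(x_t)$ we write $x^t=(x_1,\dots,x_t)$. The logistic function is $\sigma(u)=1/(1+e^{-u})$, with $\sigma(-\infty)=0$ and $\sigma(\infty)=1$. Its derivative satisfies $\sigma'(u)=\sigma(u)\sigma(-u)\leq e^{-|u|}$. The number of nonzero entries of a vector $\theta$ is $\|\theta\|_0$. We write $a\lesssim b$ if $a\leq Cb$ for a universal constant $C$, and $a\asymp b$ if also $b\lesssim a$. Logarithms are natural unless a base is shown.

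\section{Sequential prediction with structured models}\label{sec:model}

In round $t$ the forecaster sees a feature $x_t\in\X$ and announces a probability distribution $\hat p_t$ on $\{-1,1\}$, which may depend on $x^t$ and $y^{t-1}$. The label $y_t$ is then revealed and the loss is $-\log\hat p_t(y_t)$. A model is a nonempty class $\F$ of functions $f:\X\to[-\infty,\infty]$, where $f$ assigns probability $\sigma(yf(x))$ to the label $y$. Every class of conditional probabilities can be written in this way. The regret on the worst label sequence is
\begin{equation}
\Reg_T(\F)=\max_{y^T}\sup_{f\in\F}\sum_{t=1}^T\log\frac{\sigma(y_tf(x_t))}{\hat p_t(y_t)},\label{eq:regret}
\end{equation}
where pairs $(y^T,f)$ with likelihood zero are left out. It is a function of $x^T$. We take the features to be random, and the expectation of (\ref{eq:regret}) is then the expected worst case regret of \cite{WHGS23}.

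For $f\in\F$ and a level $u\in\R$, let $b_f(x,u)=1$ if $f(x)>u$ and $b_f(x,u)=-1$ otherwise. The pseudo-dimension of $\F$ is the VC dimension of $\{b_f:f\in\F\}$ on $\X\times\R$ \cite{pollard84,AB99}. We make the usual assumption that suprema over $\F$ are measurable. In particular, this applies to the event that a given sign vector is realized by some $b_f$. It holds when $\F$ is countable and for linear models.

We work with a countable family of models $\{\F_Z:Z\in\Z\}$, where $\F_Z$ has pseudo-dimension at most $d_Z\geq1$. The only condition on the features is the following. For some partition of $[T]$ into groups $I_1,\dots,I_r$,
\begin{equation}
\mbox{the law of $(X_1,\dots,X_T)$ is invariant under permutations within each group.}\label{eq:exch}
\end{equation}
The forecaster knows neither the law nor the groups. The case $r=1$ covers i.i.d.\ features, and also an arbitrary set of features presented in random order. The complexity of a model of dimension $d$ is
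\begin{equation}
\epsilon(d)=\sum_{k=1}^r\log\binom{|I_k|+d}{d}\leq rd\log\left(e+\frac{eT}{rd}\right),\label{eq:complexity}
\end{equation}
where the inequality uses $\binom{n}{d}\leq(en/d)^d$ and the concavity of the logarithm. Our main examples are the following.
\begin{enumerate}
\item \textit{Logistic regression.} Here $\X=\R^d$ and $\F=\{\iprod{\theta}{\cdot}:\theta\in\R^d\}$. A linear space of functions of dimension $d$ has pseudo-dimension $d$ \cite[Chapter 11]{AB99}.
\item \textit{Sparse logistic regression.} Here $\X=\R^p$, the index $Z$ is a nonempty subset of $[p]$, and $\F_Z$ consists of the linear functions whose coefficients vanish outside $Z$. Thus $d_Z=|Z|$.
\item \textit{General links and neural networks.} The probability of the label $1$ is $\phi(h(x))$, where $\phi:\R\to[0,1]$ is a fixed nondecreasing function and $h$ ranges over a class $\mathcal H$. The pseudo-dimension is at most that of $\mathcal H$ \cite[Chapter 11]{AB99}.
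\end{enumerate}

\section{The prior distribution}\label{sec:prior}

The prior is a distribution on sequences of predictions. It is generated from the features as they arrive and never looks at the labels. Fix a model $\F_Z$. Given features $x^t$ and levels $u^t$, the set of realizable sign vectors is
$$\B_t=\left\{\left(b_f(x_1,u_1),\dots,b_f(x_t,u_t)\right):f\in\F_Z\right\}.$$
For $b\in\{-1,1\}^t$, define the family of structures at $b$ by
\begin{equation}
\Ss_t(b)=\left\{S\subset[t]:\mbox{every sign vector that agrees with $b$ outside $S$ lies in }\B_t\right\},\label{eq:structures}
\end{equation}
and let $N_t(b)=|\Ss_t(b)|$, with $N_0=1$. If $b\in\B_t$, then $\varnothing\in\Ss_t(b)$ and $1\leq N_t(b)\leq2^t$. Otherwise $N_t(b)=0$. Each $S\in\Ss_t(b)$ indexes a shattered set, so $|S|\leq d_Z$.

Let $\pi$ be a probability mass function on $\Z$ with $\pi(Z)>0$ for all $Z$, and define the Laplace kernel
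$$w(u)=e^{-|u|/3},\qquad\int w(u)\,du=6.$$
The prior $\Pi$ draws $Z$ once and then repeats two steps for $t=1,2,\dots$.
\begin{enumerate}
\item Draw $Z\sim\pi$.
\item Draw a level $U_t$ from the Laplace density $w/6$, independently of everything drawn before.
\item Draw a pair $(B_t,S)$ uniformly from $\{(a,S):a\in\{-1,1\},\ S\in\Ss_t(B^{t-1},a)\}$, where $\Ss_t$ is computed from $x^t$ and $U^t$.
\end{enumerate}
By induction $B^t\in\B_t$, and the set in Step 3 is never empty. Given the past and $U_t=u$, the probability that $B_t=a$ is
\begin{equation}
q_t(a|u)=\frac{N_t(B^{t-1},a)}{N_t(B^{t-1},1)+N_t(B^{t-1},-1)}.\label{eq:q}
\end{equation}

The relation to \cite{GVZ20} is easiest to see for logistic regression. A sign vector is then a cell of the arrangement of the hyperplanes $\{\theta:\iprod{\theta}{x_s}=U_s\}$, and the structures correspond to its faces. If $|S|=d$ and the matrix $X_S$ with rows $x_s$, $s\in S$, is invertible, then the vertex $\theta=X_S^{-1}U_S$ of the arrangement has density
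$$6^{-d}\sqrt{\det(X_S^TX_S)}\,\exp\left(-\tfrac13\|X_S\theta\|_1\right).$$
This is the design-dependent Laplace density of \cite{GVZ20}, with the $\ell_1$ norm in place of the Euclidean norm. The $\ell_1$ norm makes the fitted values independent, which is what allows us to generate them sequentially.

We now turn a draw from $\Pi$ into a prediction. The starting point is the identity
\begin{equation}
\sigma(yf(x))=\int_{\{u:\,b_f(x,u)=y\}}\sigma'(u)\,du.\label{eq:latent}
\end{equation}
It suggests integrating $q_t(y|u)$ against $\sigma'(u)$. But the prior carries little information about large levels, and underestimating a small probability is expensive under the logarithmic loss. We therefore multiply $q_t(y|u)$ by the correction factor $w(u)/\sigma'(u)$ and truncate the result at one. This gives
\begin{equation}
G_t(y)=\int\min\left\{\sigma'(u),\,w(u)q_t(y|u)\right\}du,\qquad g_t(y)=\frac{G_t(y)}{G_t(1)+G_t(-1)}.\label{eq:g}
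\end{equation}
The denominator is positive, and $g_t$ is a function of $(Z,U^{t-1},B^{t-1},x^t)$. The forecaster is the posterior predictive distribution
\begin{equation}
\hat p_t(y)=\frac{\E_\Pi\left[g_t(y)\prod_{s<t}g_s(y_s)\right]}{\E_\Pi\left[\prod_{s<t}g_s(y_s)\right]},\label{eq:forecaster}
\end{equation}
with $\hat p_t(y)=1/2$ if the denominator vanishes. It depends on the data only through $x^t$ and $y^{t-1}$, and it does not use the horizon $T$.

\section{Main results}\label{sec:main}

We measure how well a draw from the prior imitates a function $f$ by
\begin{equation}
\Delta(f)=\sum_{t=1}^T\max_y\log\frac{\sigma(yf(x_t))}{g_t(y)},\label{eq:Delta}
\end{equation}
where the maximum is over the labels with $\sigma(yf(x_t))>0$. Every term lies in $[0,\infty]$. The quantity
$$A_Z=\sup_{f\in\F_Z}\left\{-\log\E_\Pi\left[e^{-\Delta(f)}\,\middle|\,Z\right]\right\}$$
is a function of the features alone. It is small when the prior puts enough mass near every member of the model. From now on, $\E$ without a subscript denotes expectation over the features.

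\begin{thm}\label{thm:main}
Assume (\ref{eq:exch}). For every $Z\in\Z$,
\begin{equation}
\E\exp\left(A_Z/13\right)\leq\exp\left(7\epsilon(d_Z)\right).\label{eq:main1}
\end{equation}
Moreover, the forecaster (\ref{eq:forecaster}) satisfies
\begin{equation}
\E\exp\left(\frac1{13}\sup_{Z\in\Z}\left\{\Reg_T(\F_Z)-91\epsilon(d_Z)-14\log\frac1{\pi(Z)}\right\}\right)\leq1.\label{eq:main2}
\end{equation}
\end{thm}

The inequality (\ref{eq:main1}) is a prior mass bound that is uniform over the model. The inequality (\ref{eq:main2}) is an oracle inequality. By the inequalities of Jensen and Markov, the supremum in (\ref{eq:main2}) has expectation at most $0$, and it is at most $13\log(1/\delta)$ with probability at least $1-\delta$. The model, the function and the labels may all be chosen after the whole feature sequence is known.

For a single model we obtain the following statement.

\begin{corollary}\label{cor:main}
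Let $\F$ have pseudo-dimension at most $d$, and let $X_1,X_2,\dots$ be i.i.d.\ from any distribution. The forecaster (\ref{eq:forecaster}) built on $\F$ alone satisfies
$$\E\,\Reg_T(\F)\leq91\log\binom{T+d}{d}$$
for every $T$. For any $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\Reg_T(\F)\leq91\log\binom{T+d}{d}+13\log\frac{T(T+1)}{\delta}\quad\mbox{for all }T\geq1.$$
For a single value of $T$, the factor $T(T+1)$ can be omitted.
\end{corollary}

\begin{remark}
The proof uses three properties of the kernel: it is integrable, $w\leq1$, and $\sigma'\leq w^3$. The last one asks for a tail that is heavier than the logistic tail, and it fails for a Gaussian kernel. It plays the role of the tail condition on the prior in \cite{CV12,GVZ20}.
\end{remark}

\begin{remark}
When all functions in $\F$ take only the values $\pm\infty$, the model is a binary VC class. This is the subject of \cite{WS26}, and we claim no novelty for it. In particular, Lemmas \ref{lem:count} and \ref{lem:order} below amount to a sequential covering bound for binary classes. We prove them because we need the bound in the form of a moment inequality. The new step is the passage from binary classes to arbitrary probabilities at the cost of a constant factor.
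\end{remark}

\begin{remark}
The constants have not been optimized. We also make no claim of computational efficiency, as $N_t(b)$ counts subsets of size up to $d$. We do not know whether the same regret can be attained for logistic regression in time polynomial in $d$ and $T$.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Logistic regression}\label{sec:logistic}

Let $\mathcal L_d=\{\iprod{\theta}{\cdot}:\theta\in\R^d\}$. For a model $\F$, the minimax regret is
$$\mathcal R_T(\F)=\inf_{\hat p}\sup_P\E\,\Reg_T(\F),$$
where the infimum is over all forecasters and the features are i.i.d.\ from $P$.

\begin{corollary}\label{cor:logistic}
For all $T\geq d\geq1$,
$$\frac d4\log\left(1+\frac T{4d}\right)\leq\mathcal R_T(\mathcal L_d)\leq91\,d\log\frac{2eT}d.$$
In particular, $\mathcal R_T(\mathcal L_d)\asymp d\log(eT/d)$.
\end{corollary}

This settles the problem left open in \cite{WS26}. There is no condition on $P$ and no bound on $\theta$. The lower bound is the classical argument of Shtarkov \cite{shtarkov87}, and it remains valid when the features are revealed in advance. Hence the advance knowledge used in \cite{QRZ24} improves the minimax regret for random features by at most a constant factor.

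\subsection{Sparse logistic regression}

Let $\mathcal L_{p,s}=\{\iprod{\theta}{\cdot}:\theta\in\R^p,\ \|\theta\|_0\leq s\}$. We index the models by nonempty supports $Z\subset[p]$ and use the complexity prior of \cite{CV12,GVZ20},
$$\pi(Z)\propto\exp\left(-2|Z|\log\frac{ep}{|Z|}\right).$$

\begin{corollary}\label{cor:sparse}
For i.i.d.\ features and any $\delta\in(0,1)$, with probability at least $1-\delta$,
$$\Reg_T(\mathcal L_{p,s})\leq91\,s\log\left(e+\frac{eT}s\right)+28\,s\log\frac{ep}s+13\log\frac1\delta\quad\mbox{for all }s\in[p].$$
The same bound holds in expectation without the last term. If $T\geq s\log_2(2p/s)$, then
$$\mathcal R_T(\mathcal L_{p,s})\asymp s\log\frac{eT}s+s\log\frac{ep}s.$$
\end{corollary}

One forecaster is thus rate-optimal for all these sparsity levels at once. It needs no eigenvalue or normalization condition on the features.

\subsection{General links and neural networks}

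By the third example of Section \ref{sec:model}, Corollary \ref{cor:main} applies to probit regression and to a linear model with any other fixed monotone link, with the same bound as for the logistic link. The functions computed by a ReLU network with a fixed architecture, $W\geq2$ parameters and $L$ layers have pseudo-dimension $O(WL\log W)$ \cite{BHLM19}.

\begin{corollary}\label{cor:nn}
Let $\F$ be the class computed by such a network, with no restriction on its weights. For $T\geq2$, we have $\mathcal R_T(\F)\lesssim WL\log W\log T$.
\end{corollary}

\subsection{Changing feature distributions}

The condition (\ref{eq:exch}) allows the distribution of the features to change over time.

\begin{corollary}\label{cor:change}
Let $\F$ have pseudo-dimension at most $d$. Let $X_1,\dots,X_T$ be independent, with at most $r$ distinct marginal distributions in an arbitrary order. The forecaster of Corollary \ref{cor:main} satisfies
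$$\E\,\Reg_T(\F)\leq91\,rd\log\left(e+\frac{eT}{rd}\right).$$
\end{corollary}

Changing distributions were studied in \cite{WGS23}, where a bound of order $rd\log^3T$ is proved for VC classes and mixable losses. That work also allows the distributions to be chosen adaptively, which Corollary \ref{cor:change} does not cover.

\subsection{Regression with the squared loss}

Since (\ref{eq:main1}) does not involve the labels, the same prior can be used for other losses.

\begin{corollary}\label{cor:square}
Let $\mathcal H$ be a class of functions from $\X$ to $[0,1]$ with pseudo-dimension at most $d$. There are sequential predictions $\hat y_t$ such that, under (\ref{eq:exch}),
$$\E\sup_{y^T\in[0,1]^T}\sup_{h\in\mathcal H}\sum_{t=1}^T\left\{(\hat y_t-y_t)^2-(h(X_t)-y_t)^2\right\}\leq182\,\epsilon(d).$$
\end{corollary}

For example, linear functions clipped to $[0,1]$ can be matched with regret $O(d\log T)$ under i.i.d.\ features. This case is easier than the logarithmic loss, because the squared loss is not sensitive to relative errors in small values.

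\section{More results on logistic regression}\label{sec:more}

We first consider $K\geq2$ classes. The labels lie in $[K]$, and the model is
$$p_\theta(j|x)=\frac{\exp\iprod{\theta_j}{x}}{\sum_{k=1}^K\exp\iprod{\theta_k}{x}},\qquad\theta_1,\dots,\theta_K\in\R^d.$$
The regret is defined as in (\ref{eq:regret}). We run an independent copy of the prior for $\mathcal L_d$ for each pair $j<k$, and we write $g_t^{jk}$ and $g_t^{kj}$ for its values $g_t(1)$ and $g_t(-1)$. These are combined by the pairwise coupling rule of \cite{price94},
\begin{equation}
H_t(j)=\Big(1+\sum_{k\neq j}g_t^{kj}/g_t^{jk}\Big)^{-1}.\label{eq:coupling}
\end{equation}
The forecaster is (\ref{eq:forecaster}) with $H_t(\cdot)/\sum_jH_t(j)$ in place of $g_t$.

\begin{thm}\label{thm:multi}
Assume (\ref{eq:exch}). The regret of this forecaster is at most $91\binom K2\epsilon(d)$ in expectation, and at most $\binom K2\left(91\epsilon(d)+13\log(1/\delta)\right)$ with probability at least $1-\delta$.
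\end{thm}

For i.i.d.\ features the regret is therefore logarithmic in $T$, with a constant that depends only on $d$ and $K$. We do not know whether the factor $K^2$ can be reduced to $K$.

Our second result explains why we use the cumulative discrepancy (\ref{eq:Delta}). The covering method of \cite{WHGS23} approximates every function to the same accuracy $\alpha$ in every round. Let $\mathcal G$ be a finite family of sequences $\gamma=(\gamma_t)_{t\leq T}$ of maps $\gamma_t:\X^t\to[0,1]$. Call it an $\alpha$-cover of $\F$ if, for every distribution of i.i.d.\ features, the following holds with probability at least $3/4$: for each $f\in\F$ there is a $\gamma\in\mathcal G$ with $\max_t|\gamma_t(X^t)-\sigma(f(X_t))|\leq\alpha$.

\begin{thm}\label{thm:cover}
Let $T\geq e^{12}$ and let $k\geq3$ be an integer. Every $\frac1{6k}$-cover $\mathcal G$ of $\mathcal L_2$ satisfies
$$\log|\mathcal G|\geq\frac12\log T\,\log\frac k3-\log4.$$
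\end{thm}

An $\alpha$-cover leads to a regret bound of order $\alpha T+\log|\mathcal G|$. If $\alpha\geq T^{-1/2}$, the first term is at least $\sqrt T$. Otherwise Theorem \ref{thm:cover} shows that the second term is at least of order $\log^2T$. A bound of this form therefore cannot give Corollary \ref{cor:logistic}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a model $Z$ and write $d=d_Z$. Given the features and the levels, let $Q(b)$ be the prior probability that $B^T=b$. It is the product of the probabilities (\ref{eq:q}) along $b$, and it is positive for every $b\in\B_T$. We write $\E_U$ for expectation over the levels with the features held fixed. The proof has two parts. The first shows that no realizable sign vector has a small probability when the features are in random order. The second is a bound on $A_Z$ in terms of these probabilities, and it holds for every feature sequence.

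For $b\in\B_T$, let $h_t(b)$ be the fraction of the sets in $\Ss_t(b^t)$ that contain $t$. The first lemma shows that the normalizing constants in (\ref{eq:q}) telescope up to these fractions.

\begin{lemma}\label{lem:count}
For all features and levels and every $b\in\B_T$,
$$\frac1{Q(b)}\leq\prod_{t=1}^T\left(1+6h_t(b)\right).$$
\end{lemma}

The second lemma is the only place where the features need to be random.

\begin{lemma}\label{lem:order}
Under (\ref{eq:exch}), we have $\E\,\E_U\max_{b\in\B_T}Q(b)^{-1}\leq\exp(7\epsilon(d))$.
\end{lemma}

Both lemmas are proved in Appendix \ref{sec:tech}. The sets in (\ref{eq:structures}) are the directions of the cubes through $b$ in the one-inclusion graph of \cite{HLW94}, and they are strongly shattered in the sense of \cite{BR95}. The proof of Lemma \ref{lem:order} is a backwards analysis \cite{seidel93}; permutation arguments of this kind are also used in \cite{HLW94,WHGS23}.

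Now fix $x^T$ and $f\in\F_Z$. Let $b^f$ be the sign vector with entries $b_f(x_t,U_t)$. In the next two paragraphs, $q_t$, $G_t$ and $g_t$ are evaluated with $B^{t-1}$ equal to the first $t-1$ entries of $b^f$. Define
$$\ell_t(u)=-\log q_t\left(b_f(x_t,u)\,\middle|\,u\right),\qquad m_t=\frac16\int w(u)e^{\ell_t(u)/2}du,$$
and
$$\Gamma_t=\int w(u)\left(e^{\ell_t(u)/2}-1\right)du=6(m_t-1).$$
These quantities depend on the levels only through $U^{t-1}$. The signs produced by $f$ are realizable, so $0\leq\ell_t(u)\leq(t+1)\log2$ and $1\leq m_t<\infty$.

\paragraph{Upper bounding $G_t(1)+G_t(-1)$.}
For each $u$, bound the minimum in (\ref{eq:g}) by its first argument when $y=b_f(x_t,u)$, and by its second argument for the other label. Since $1-e^{-\ell}\leq\ell\leq2(e^{\ell/2}-1)$,
\begin{equation}
G_t(1)+G_t(-1)\leq\int\sigma'(u)\,du+\int w(u)\left(1-e^{-\ell_t(u)}\right)du\leq1+2\Gamma_t\leq(1+\Gamma_t)^2.\label{eq:upper}
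\end{equation}

\paragraph{Lower bounding $G_t(y)$.}
Fix a label $y$ with $p=\sigma(yf(x_t))>0$, and let $I=\{u:b_f(x_t,u)=y\}$. By (\ref{eq:latent}), $\nu(u)=\sigma'(u)/p$ is a probability density on $I$. For $u\in I$ we have $yu\leq yf(x_t)$, so $\sigma'(u)\leq\sigma(yu)\leq p$. Hence
\begin{equation}
\nu(u)\leq1\quad\mbox{for all }u\in I,\label{eq:nu}
\end{equation}
however small $p$ is. Next we use the tail of the Laplace kernel. The inequality $\sigma'\leq w^3$ gives $w\geq\sigma'w^{-2}$. Together with $w\leq1$, this yields
$$\min\left\{\sigma',we^{-\ell_t}\right\}\geq\frac{\sigma'}{\max\{1,we^{\ell_t/2}\}^2}\geq\frac{\sigma'}{\left(1+w(e^{\ell_t/2}-1)\right)^2}.$$
On $I$ we have $q_t(y|u)=e^{-\ell_t(u)}$. Therefore,
\begin{eqnarray}
\nonumber G_t(y)&\geq&p\int_I\left(1+w(u)(e^{\ell_t(u)/2}-1)\right)^{-2}\nu(u)\,du\\
\label{eq:lower1}&\geq&p\left(1+\int_Iw(u)(e^{\ell_t(u)/2}-1)\nu(u)\,du\right)^{-2}\\
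\label{eq:lower2}&\geq&p\,(1+\Gamma_t)^{-2}.
\end{eqnarray}
Here (\ref{eq:lower1}) is Jensen's inequality for the convex function $z\mapsto z^{-2}$, and (\ref{eq:lower2}) follows from (\ref{eq:nu}).

Bernoulli's inequality gives $1+\Gamma_t=1+6(m_t-1)\leq m_t^6$. Combining this with (\ref{eq:upper}) and (\ref{eq:lower2}), we get
\begin{equation}
g_t(y)\geq\sigma(yf(x_t))\,m_t^{-24}\quad\mbox{for both labels }y.\label{eq:oneround}
\end{equation}

\begin{proof}[Proof of (\ref{eq:main1})]
Write $Q_f=Q(b^f)$ and $M_f=\prod_{t=1}^Tm_t$. Both are functions of the levels. On the event $B^T=b^f$, the bound (\ref{eq:oneround}) gives $e^{-\Delta(f)}\geq M_f^{-24}$. Keeping only this event,
\begin{equation}
\E_\Pi\left[e^{-\Delta(f)}\,\middle|\,Z\right]\geq\E_U\left[Q_fM_f^{-24}\right].\label{eq:restrict}
\end{equation}
The level $U_t$ has density $w/6$ and is independent of $U^{t-1}$. Thus $m_t$ is the conditional expectation of $e^{\ell_t(U_t)/2}$ given $U^{t-1}$, and
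$$\E_U\left[Q_f^{-1/2}M_f^{-1}\right]=\E_U\prod_{t=1}^T\frac{e^{\ell_t(U_t)/2}}{m_t}=1.$$
The integrand is the density of a change of measure that moves the levels to the places where the signs are poorly predicted. Factor it as
$$Q_f^{-1/2}M_f^{-1}=\left(Q_fM_f^{-24}\right)^{1/24}\left(Q_f^{-1}\right)^{13/24}.$$
Since $\frac1{24}+\frac{13}{24}\leq1$, H\"older's inequality gives
$$1\leq\left(\E_U\left[Q_fM_f^{-24}\right]\right)^{1/24}\left(\E_UQ_f^{-1}\right)^{13/24}.$$
The right side of (\ref{eq:restrict}) is therefore at least $(\E_UQ_f^{-1})^{-13}$. As $b^f\in\B_T$ for every $f$, we conclude that
$$A_Z\leq13\log\E_U\max_{b\in\B_T}\frac1{Q(b)}$$
for every feature sequence. Lemma \ref{lem:order} now gives (\ref{eq:main1}).
\end{proof}

\begin{proof}[Proof of (\ref{eq:main2})]
The product of the predictions (\ref{eq:forecaster}) telescopes. For all labels, all $Z$ and all $f\in\F_Z$, the definition (\ref{eq:Delta}) then gives
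$$\prod_{t=1}^T\hat p_t(y_t)=\E_\Pi\prod_{t=1}^Tg_t(y_t)\geq\pi(Z)\,\E_\Pi\left[e^{-\Delta(f)}\,\middle|\,Z\right]\prod_{t=1}^T\sigma(y_tf(x_t)).$$
Hence $\Reg_T(\F_Z)\leq A_Z+\log(1/\pi(Z))$. Bounding the supremum of the exponentials by their sum, the left side of (\ref{eq:main2}) is at most
$$\sum_{Z\in\Z}\pi(Z)\,e^{-7\epsilon(d_Z)}\,\E e^{A_Z/13}\leq1,$$
where the last step is (\ref{eq:main1}).
\end{proof}

\appendix

\section{Proofs of corollaries}

\begin{proof}[Proofs of Corollaries \ref{cor:main}, \ref{cor:nn} and \ref{cor:change}]
Apply (\ref{eq:main2}) to a family with one model. Jensen's inequality gives $\E\,\Reg_T(\F)\leq91\epsilon(d)$. Markov's inequality gives $\Reg_T(\F)\leq91\epsilon(d)+13\log(1/\delta)$ with probability at least $1-\delta$. The forecaster does not depend on $T$, so we may use the level $\delta/(T(T+1))$ at time $T$ and take a union bound. With $r=1$ this proves Corollary \ref{cor:main}. Corollary \ref{cor:nn} follows because $\binom{T+d}d\leq(T+1)^d$. For Corollary \ref{cor:change}, group the rounds by their marginal distribution, allowing empty groups, and use (\ref{eq:complexity}).
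\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:logistic}]
The upper bound follows from Corollary \ref{cor:main} and (\ref{eq:complexity}). For the lower bound, note that for fixed features $\prod_t\hat p_t(y_t)$ sums to one over $y^T$. Every forecaster therefore satisfies Shtarkov's inequality
\begin{equation}
\Reg_T(\F)\geq\log\sum_{y^T}\sup_{f\in\F}\prod_{t=1}^T\sigma(y_tf(x_t)).\label{eq:shtarkov}
\end{equation}
Let the features be uniform on the standard basis of $\R^d$, and let $n_j$ be the number of times the $j$th basis vector appears. The sum in (\ref{eq:shtarkov}) factors as $\prod_jC(n_j)$, where $C(0)=1$ and
$$C(n)=\sum_{k=0}^n\binom nk\left(\frac kn\right)^k\left(1-\frac kn\right)^{n-k}.$$
For $0<k<n$, the $k$th term is at least $\sqrt{n/(8k(n-k))}\geq1/\sqrt{2n}$ \cite[Lemma 17.5.1]{CT06}. Thus $C(n)\geq2+(n-1)/\sqrt{2n}\geq1+\sqrt{n/2}$ for $n\geq1$, and $C(n)\geq\sqrt{1+n/2}$ for all $n\geq0$. A binomial variable is at least the integer part of its mean with probability at least $1/2$ \cite{KB80}, and $\lfloor T/d\rfloor\geq T/(2d)$. Hence $\E\log C(n_j)\geq\frac14\log(1+T/(4d))$. Summing over $j$ completes the proof.
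\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sparse}]
The normalizing constant of $\pi$ is $\sum_{s=1}^p\binom ps(ep/s)^{-2s}\leq\sum_{s\geq1}e^{-s}<1$. Hence $\log(1/\pi(Z))\leq2s\log(ep/s)$ when $|Z|=s$. The class $\mathcal L_{p,s}$ is the union of the models with $|Z|=s$, so both upper bounds follow from (\ref{eq:main2}) and (\ref{eq:complexity}).

For the lower bound, Corollary \ref{cor:logistic} applied to $s$ coordinates gives $\mathcal R_T(\mathcal L_{p,s})\gtrsim s\log(eT/s)\geq s$. Let $k=\lfloor\log_2(p/s)\rfloor$. Since $\log(ep/s)\leq k+2$, it remains to show that $\mathcal R_T(\mathcal L_{p,s})\gtrsim sk$ when $k\geq1$. Choose $s$ disjoint blocks of $2^k$ coordinates, and index the coordinates in each block by $v\in\{-1,1\}^k$. For $(i,j)\in[s]\times[k]$, let $x^{(i,j)}$ have entry $v_j$ at coordinate $v$ of block $i$, and zeros outside that block. Any labeling of these $sk$ points is given by the signs of a linear function with one nonzero coefficient in each block. After scaling, this function has likelihood arbitrarily close to one. The sum in (\ref{eq:shtarkov}) is thus at least $2^D$, where $D$ is the number of distinct features. For features uniform on these points, $T\geq sk$ implies $\E D\geq(1-e^{-1})sk$.
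\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:square}]
Use the prior for the single model $\F=\{\sigma^{-1}\circ h:h\in\mathcal H\}$, which has pseudo-dimension at most $d$, and write $A$ for its value of $A_Z$. Let $\hat y_t$ be the mean of $g_t(1)$ under the prior reweighted by $\exp(-\frac12\sum_{s<t}(g_s(1)-y_s)^2)$. The function $z\mapsto e^{-(z-y)^2/2}$ is concave on $[0,1]$ for $y\in[0,1]$. Jensen's inequality and telescoping, as in \cite[Chapter 3]{CBL06}, give
$$\exp\Big(-\frac12\sum_t(\hat y_t-y_t)^2\Big)\geq\E_\Pi\exp\Big(-\frac12\sum_t(g_t(1)-y_t)^2\Big).$$
For $h=\sigma\circ f$ we have $\frac12(g_t(1)-y_t)^2\leq\frac12(h(x_t)-y_t)^2+|g_t(1)-h(x_t)|$. Since $a-b\leq\log(a/b)$ for $0\leq b<a\leq1$, the last term is at most the $t$th term of $\Delta(f)$. The regret is therefore at most $2A$, and $\E A\leq91\epsilon(d)$ by (\ref{eq:main1}).
\end{proof}

\section{Proofs of technical results}\label{sec:tech}

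\begin{proof}[Proof of Lemma \ref{lem:count}]
Write $N_t=N_t(b^t)$ and $h_t=h_t(b)$. For $a\in\{-1,1\}$, let $\mathcal A_a$ be the family of sets in $\Ss_t(b^{t-1},a)$ that do not contain $t$. Deleting the last coordinate maps $\B_t$ into $\B_{t-1}$, so $\mathcal A_a\subset\Ss_{t-1}(b^{t-1})$. By (\ref{eq:structures}), for $S\subset[t-1]$ and either value of $a$, the set $S\cup\{t\}$ belongs to $\Ss_t(b^{t-1},a)$ if and only if $S\in\mathcal A_1\cap\mathcal A_{-1}$. With $n=|\mathcal A_1\cap\mathcal A_{-1}|$, we therefore have
$$N_t(b^{t-1},a)=|\mathcal A_a|+n\leq2N_{t-1},\qquad n=h_tN_t\leq2h_tN_{t-1}.$$
It follows that
$$N_t(b^{t-1},1)+N_t(b^{t-1},-1)=|\mathcal A_1\cup\mathcal A_{-1}|+3n\leq(1+6h_t)N_{t-1}.$$
By (\ref{eq:q}),
$$\frac1{Q(b)}\leq\prod_{t=1}^T(1+6h_t)\frac{N_{t-1}}{N_t}\leq\prod_{t=1}^T(1+6h_t),$$
because $N_0=1\leq N_T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:order}]
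For $t\in I_k$, let $n_t=|I_k\cap[t]|$. Since $\prod_{n=1}^m(1+d/n)=\binom{m+d}d$, we have
\begin{equation}
\prod_{t=1}^T\left(1+\frac d{n_t}\right)=e^{\epsilon(d)}.\label{eq:product}
\end{equation}
By Sauer's lemma \cite{sauer72}, Vandermonde's identity and $n_t\leq t$,
\begin{equation}
|\B_T|\leq\sum_{i=0}^d\binom Ti\leq\binom{T+d}d\leq e^{\epsilon(d)}.\label{eq:sauer}
\end{equation}

The levels are i.i.d.\ and independent of the features, so the pairs $(X_t,U_t)$ also satisfy (\ref{eq:exch}). We may therefore fix pairs $z_1,\dots,z_T$ and bound the expectation for the sequence $z_{\tau(1)},\dots,z_{\tau(T)}$, where $\tau$ is uniform among the permutations that preserve each group. Let $\B$ be the set of realizable sign vectors of $z_1,\dots,z_T$. Those of the permuted sequence are the vectors $b\circ\tau$ with $b\in\B$.

Fix $b\in\B$. For $J\subset[T]$, let $\Ss(J)$ be the family of sets $S\subset J$ such that every sign vector on $J$ that agrees with $b$ on $J\setminus S$ is the restriction of an element of $\B$. This family contains $\varnothing$, and each of its members has at most $d$ elements. Let $h(i,J)$ be the fraction of its members that contain $i$. Then
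$$\sum_{i\in J}h(i,J)=\frac1{|\Ss(J)|}\sum_{S\in\Ss(J)}|S|\leq d.$$
For the permuted sequence, $h_t(b\circ\tau)=h(\tau(t),J_t)$ with $J_t=\{\tau(1),\dots,\tau(t)\}$. Condition on $\tau(t+1),\dots,\tau(T)$. This determines $J_t$, and also $h_s(b\circ\tau)$ for all $s>t$. If $t\in I_k$, then $\tau(t)$ is conditionally uniform on the set $J_t\cap I_k$, which has $n_t$ elements. The conditional expectation of $1+6h_t(b\circ\tau)$ is thus at most $1+6d/n_t\leq(1+d/n_t)^6$. Apply this for $t=1,\dots,T$ in turn. By Lemma \ref{lem:count} and (\ref{eq:product}),
$$\E_\tau\frac1{Q(b\circ\tau)}\leq\E_\tau\prod_{t=1}^T\left(1+6h_t(b\circ\tau)\right)\leq e^{6\epsilon(d)}.$$
Finally, bound the maximum over $b\in\B$ by the sum and use (\ref{eq:sauer}).
\end{proof}

\section{Proofs in Section \ref{sec:more}}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Every sign vector drawn by the prior is realized by a linear function, which takes finite values. Hence all $g_t^{jk}$ are positive by (\ref{eq:oneround}), and (\ref{eq:coupling}) is well defined. Fix a round and drop the index $t$. Put $\rho_{jk}=g^{kj}/g^{jk}$ for $j\neq k$ and $\rho_{jj}=1$. Then $\rho_{kj}=1/\rho_{jk}$ and $1/H(j)=\sum_k\rho_{jk}$, so
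$$\sum_jH(j)=\sum_{j,k}H(j)^2\rho_{jk}=\frac12\sum_{j,k}\left(H(j)^2\rho_{jk}+\frac{H(k)^2}{\rho_{jk}}\right)\geq\Big(\sum_jH(j)\Big)^2.$$
Thus $\sum_jH(j)\leq1$, and normalizing $H$ can only increase its values.

Fix $\theta$ and write $p_j=p_\theta(j|x)$. For $j<k$, let $a_{jk}=a_{kj}\geq0$ be the term of this round in $\Delta^{jk}$, where $\Delta^{jk}$ is the discrepancy (\ref{eq:Delta}) between the $(j,k)$ copy of the prior and the function $\iprod{\theta_j-\theta_k}{\cdot}$. For all $j\neq k$ we have $g^{jk}\geq e^{-a_{jk}}p_j/(p_j+p_k)$. Since $p_j+p_k\leq1$,
$$\rho_{jk}=\frac1{g^{jk}}-1\leq\frac{e^{a_{jk}}(p_j+p_k)-p_j}{p_j}\leq\frac{p_k+e^{a_{jk}}-1}{p_j}.$$
Summing over $k$ gives
$$\frac1{H(j)}\leq\frac1{p_j}\Big(1+\sum_{k\neq j}(e^{a_{jk}}-1)\Big)\leq\frac1{p_j}\exp\Big(\sum_{k\neq j}a_{jk}\Big).$$
Therefore $\prod_tH_t(y_t)\geq\exp(-\sum_{j<k}\Delta^{jk})\prod_tp_\theta(y_t|x_t)$ for all labels. The copies are independent under the prior, so the regret is at most $\binom K2A$, where $A$ is the quantity $A_Z$ for the model $\mathcal L_d$. Both claims follow from (\ref{eq:main1}).
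\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $m=2T^2$, and draw digits $c_1,\dots,c_m$ independently and uniformly from $\{0,\dots,k-1\}$. Put $\xi_j=\sum_{i\leq j}c_ik^{-i}$, and define
$$\theta=(\xi_m,1),\qquad x^{(j)}=k^{j-1}(1,-\xi_{j-1}),\quad j\in[m].$$
The point $x^{(j)}$ depends only on $c_1,\dots,c_{j-1}$, while $\iprod{\theta}{x^{(j)}}\in[c_j/k,(c_j+1)/k)$. Let $J_1,\dots,J_T$ be i.i.d.\ uniform on $[m]$ and independent of the digits, and set $X_t=x^{(J_t)}$. Given the digits, the features are i.i.d. Hence, with probability at least $3/4$, some $\gamma\in\mathcal G$ is within $1/(6k)$ of $\sigma(\iprod{\theta}{X_t})$ for all $t$.

Call $t$ a record if $J_t>J_s$ for all $s<t$, and let $R$ be the number of records. The $J_t$ are distinct with probability at least $3/4$. Given this event, $R$ is a sum of independent Bernoulli variables with means $1/t$. Its mean is at least $\log T\geq12$ and its variance is at most its mean. By Chebyshev's inequality, $R\geq\frac12\log T$ with conditional probability at least $2/3$, and so with unconditional probability at least $1/2$. This event and the covering event thus hold together with probability at least $1/4$.

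Now fix $\gamma\in\mathcal G$ and condition on $J_1,\dots,J_T$. At a record $t$, the value $\gamma_t(X^t)$ is a function of $c_1,\dots,c_{J_t-1}$. Since $\sigma'>1/6$ on $[0,1]$, the points $v\in[0,1]$ with $|\sigma(v)-\gamma_t(X^t)|\leq1/(6k)$ form an interval of length less than $2/k$. So $\gamma$ can be accurate at time $t$ only if $c_{J_t}$ takes one of at most three values determined by the earlier digits. The indices $J_t$ increase along the records, and hence $\gamma$ is accurate at all of them with conditional probability at most $(3/k)^R$. A union bound over $\mathcal G$ gives $\frac14\leq|\mathcal G|(3/k)^{\frac12\log T}$, which is the claim.
\end{proof}

\end{document}
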